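# A short proof that constrained correlated equilibria are PPAD-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernasconi, Castiglioni, Celli and Farina proved that computing an approximate correlated equilibrium of a generalized game is PPAD-complete. We prove this by two short reductions, from and to ordinary Nash equilibrium. For hardness, we move the payoffs into the constraints, so that correlation plays no role. For membership, we give each player an auditor who collects fines. The proof also gives hardness at constant accuracy with four actions and two constraints per player, which answers a question of those authors.

## 1. The problem and the result

A *generalized game* has $n$ players with $\ell$ actions each. Player $i$ has a utility $u_i:[\ell]^n\to[0,1]$ and costs $C_i^1,\dots,C_i^m:[\ell]^n\to[-1,1]$. For a distribution $z$ on action profiles, $f(z)$ denotes the expectation of $f$.

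Let $\Phi$ be a polytope of row-stochastic $\ell\times\ell$ matrices, called *deviations*. To sample from $\phi\circ_i z$, draw $s\sim z$ and replace $s_i$ by a sample from row $s_i$ of $\phi$. A deviation is *constant* if its rows are equal, so that it ignores the recommendation $s_i$. The constant deviations define coarse correlated equilibria. The set of all deviations defines correlated equilibria.

A deviation $\phi\in\Phi$ is *safe* for $i$ at $z$ if $C_i^j(\phi\circ_i z)\le0$ for all $j$. The distribution $z$ is an *$(\varepsilon,\nu)$-equilibrium* if, for every player $i$,

$$
C_i^j(z)\le\nu\ \text{ for all } j,
\qquad
u_i(\phi\circ_i z)\le u_i(z)+\varepsilon\ \text{ for all safe }\phi\in\Phi .
$$

The problem **CPE** (Constrained-$\Phi$-Equilibrium) of [1] is to find such a $z$, written as a mixture of product distributions. It is promised that every player has a safe deviation at every $z$.

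Numbers are given in binary, and we may assume $\varepsilon,\nu\in(0,1]$. The game may have any representation in which $n,\ell,m$ are polynomially bounded and expectations under product distributions are computable in polynomial time. This covers explicit tables and the polymatrix representation used in [1].

> **Theorem.** CPE is PPAD-complete. It is in PPAD for arbitrary $\Phi$. Whenever $\Phi$ contains the constant deviations, it is PPAD-hard in each of these cases:
>
> **(a)** there are two players, and $\varepsilon,\nu$ are inverse polynomial in the number of actions;
>
> **(b)** each player has four actions and two costs, and $\varepsilon=\nu=10^{-4}$.

### Previous work

The solution concept comes from [2], which shows that optimizing over these equilibria is NP-hard. PPAD-completeness is the main theorem of [1], and I know of no other proof. The later hardness results in [3] concern different correlated solution concepts.

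For hardness, [1, Theorem 3.1] reduces $\gamma$-Nash equilibrium in a polymatrix game with $n$ players, $k$ actions and degree $d$ to CPE with

$$
\varepsilon=\Theta(\gamma/n),\qquad \nu=\Theta\big(\gamma/(nkd)\big). \tag{1}
$$

That proof duplicates the players into two zero-sum teams and forces one team to copy the other's marginals. It then cancels the correlated terms by summing all incentive constraints. Hardness for constant $\varepsilon$ and $\nu$, with constantly many actions and costs per player, is left open in [1, §3.2].

For membership, [1] encodes the game as a quasi-variational inequality and applies a separate membership theorem from [4]. This requires Lipschitz estimates for the operator and the constraint correspondence. It also requires an error analysis for renormalizing vectors that are only approximately stochastic.

### What is new

Both halves of the proof are new, as is the constant accuracy in (b).

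- **Hardness (§3)** uses no extra players, copying, or zero-sum cancellation. Every expected utility and cost depends only on single-player marginals, and the proof looks at one player at a time.
- **Membership (§4)** adds two Nash inequalities in an ordinary finite game. It uses no quasi-variational inequalities, set-valued maps, or renormalization.

Section 5 is not needed for the Theorem. It recovers the two side results of [1]: hardness for zero-sum team games, and a quasi-polynomial lower bound.

## 2. Standard facts about Nash equilibria

A profile of independent mixed strategies is a *$\gamma$-Nash equilibrium* if no player gains more than $\gamma$ by deviating. In a *polymatrix game* on a graph, the payoffs are

$$U_i(a)=\sum_{j\in N(i)}A^{ij}(a_i,a_j),$$

where $N(i)$ is the set of neighbors of $i$. The game is *normalized* if each $U_i$ takes values in $[0,1]$. Two-player games are the case of a single edge.

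We use three facts about games without constraints.

**(N1)** Finding a $(1/k)$-Nash equilibrium of a normalized $k\times k$ two-player game is PPAD-hard [5].

**(N2)** For some constant $\gamma>0$, finding a $\gamma$-Nash equilibrium of a normalized two-action polymatrix game is PPAD-hard [6]. One may take $\gamma=0.08$ [7].

**(N3)** Finding a $\delta$-Nash equilibrium, with $\delta$ in binary, is in PPAD for games with polynomially many players and actions whose expected payoffs are computable in polynomial time.

Fact (N3) is the usual consequence of Brouwer's theorem, which we recall to cover all representations. Finding an almost-fixed point of a polynomial-time computable self-map of a polytope, with a Lipschitz constant of polynomial bit length, is in PPAD [8, §2]. Apply this to the map $x\mapsto y$, where $y_i$ is the Euclidean projection of $x_i+g_i$ onto the simplex and $g_i$ lists the expected payoffs of $i$'s actions against $x_{-i}$. The projection inequality gives $\langle g_i,w-x_i\rangle\le(\|g_i\|+\sqrt2)\,\|y_i-x_i\|$ for every mixed strategy $w$.

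## 3. Hardness: move the payoffs into the constraints

Take a normalized polymatrix game $U$ with $k$ actions per player, and let $0<\eta\le\frac12$. Define a generalized game with the same players. Player $i$ chooses an original action $a_i\in[k]$ and a *payment* $t_i\in\{0,1\}$. Her utility and her $k$ costs are

$$
u_i=1-t_i,
\qquad
C_i^b=\tfrac12\,U_i(b,a_{-i})+\eta\,\mathbf 1[a_i\ne b]-t_i
\quad(b\in[k]).
$$

These lie in $[0,1]$ and $[-1,1]$, respectively. Let $\Phi$ contain the constant deviations.

In words, each action $b$ presents the player with a bill, and her expected payment must cover the largest bill. Better actions present larger bills, and playing an action lowers its bill slightly. So she pays least by playing good actions.

> **Lemma 1.** This game satisfies the promise. If $z$ is an $(\varepsilon,\nu)$-equilibrium with $\varepsilon+\nu\le\eta^2/k$, then the marginals of $a_1,\dots,a_n$ under $z$ form a $4\eta$-Nash equilibrium of $U$.

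**Proof.** Fix any distribution $z$ and any player $i$. Let $x$ be the marginal of $a_i$, and let $p_b=\mathbb E_z\,U_i(b,a_{-i})$. Since $U$ is polymatrix, $p_b$ is also the payoff of $b$ when the other players play their marginals independently. For a distribution $y$ on $[k]$, define the bills

$$
L_b(y)=\tfrac12p_b+\eta(1-y_b)\in[0,1],
\qquad L(y)=\max_b L_b(y).
$$

Consider the constant deviation that draws $a_i\sim y$ and sets $t_i=1$ with probability $L(y)$. Its costs are $L_b(y)-L(y)\le0$, so it is safe. This proves the promise.

Now let $z$ be an equilibrium. The cost condition and the incentive condition give, in turn,

$$
L(x)-\nu\ \le\ \mathbb E_z\,t_i\ \le\ L(y)+\varepsilon
\qquad\text{for every } y. \tag{2}
$$

Let $r_b=L(x)-L_b(x)\in[0,1]$ and $\rho=\sum_b x_br_b$. Remove the fraction $r_b$ of the mass of each action $b$, and spread the removed mass evenly. This gives the distribution $y_b=x_b(1-r_b)+\rho/k$. Since $\eta x_b\le1$, every $b$ satisfies

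$$
L_b(y)=L_b(x)+\eta x_br_b-\eta\rho/k\ \le\ L(x)-\eta\rho/k .
$$

By (2), $\eta\rho/k\le\varepsilon+\nu$, so $\rho\le\eta$. Therefore

$$
\tfrac12\max_b p_b\ \le\ L(x)\ =\ \sum_b x_bL_b(x)+\rho\ \le\ \tfrac12\sum_b x_bp_b+2\eta .
$$

Thus $x$ is a $4\eta$-best response. ∎

**Proof of hardness in the Theorem.** The game and the marginals of $z$ are computable in polynomial time. With $\eta=\gamma/4$, Lemma 1 reduces $\gamma$-Nash equilibrium to CPE with the same players, $2k$ actions, $k$ costs, and

$$\varepsilon=\nu=\frac{\gamma^2}{32k}.$$

Fact (N1) gives (a), with $\varepsilon=\nu=1/(32k^3)$. Fact (N2) gives (b), since $0.08^2/64=10^{-4}$. ∎

Part (b) implies the reduction statement (1). Every polymatrix instance reduces to case (b), by (N3), and decreasing $\varepsilon$ or $\nu$ only shrinks the set of solutions. Section 5 also gives a direct reduction with the parameters (1).

*Credit.* The preference games of Kintali et al. [9] are an earlier PPAD-hard class in which players interact only through constraints. The $\eta$ term is a form of the standard device of smoothing a best response.

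## 4. Membership: give each player an auditor

Take any CPE instance. Put $K=2/\nu$, and add a dummy cost $C_i^0\equiv0$ for each player. Define an ordinary game with $2n$ players. Player $i$ chooses an action $s_i$ as before, and her *auditor* chooses an index $j_i\in\{0,\dots,m\}$. She then pays her auditor the fine $KC_i^{j_i}(s)$, which may be negative. So their payoffs are

$$
u_i(s)-KC_i^{j_i}(s)
\qquad\text{and}\qquad
KC_i^{j_i}(s).
$$

> **Lemma 2.** In any $(\varepsilon/2)$-Nash equilibrium of this game, the product $z$ of the original players' strategies is an $(\varepsilon,\nu)$-equilibrium.

**Proof.** Fix a player $i$, and let $F$ be her expected fine. Let $\phi\in\Phi$ be safe for $i$ at $z$. Because $z$ is a product distribution, she can produce $\phi\circ_i z$ by changing her own mixed strategy. Because $\phi$ is safe, her expected fine is then at most $0$. The Nash conditions for her and for her auditor therefore give

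$$
u_i(\phi\circ_i z)\le u_i(z)-F+\varepsilon/2,
\qquad
KC_i^j(z)\le F+\varepsilon/2\quad(0\le j\le m).
$$

Adding them,

$$
u_i(\phi\circ_i z)-u_i(z)+KC_i^j(z)\le\varepsilon
\qquad(0\le j\le m). \tag{3}
$$

For $j=0$, this is the incentive condition. By the promise, at least one safe $\phi$ exists. Since utilities lie in $[0,1]$, (3) then gives $C_i^j(z)\le(1+\varepsilon)/K\le\nu$ for every $j$. ∎

Expected payoffs in the new game are linear combinations of expected utilities and costs of the original game. They are therefore computable in polynomial time, and (N3) puts CPE in PPAD. **This completes the proof of the Theorem.** ∎

*Credit.* The auditors are bounded Lagrange multipliers treated as players, in the spirit of Arrow and Debreu's price-setting player [10]. Penalty methods for generalized Nash equilibria are classical [11], and [2] uses Lagrange multipliers in its algorithms.

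## 5. The two side results of [1]

The accuracy in Lemma 1 depends on $k$. So Lemma 1 does not give the lower bound of [1] for a constant number of players and constant $\varepsilon$. For that we borrow the copying constraint of [1, 4]. Using one copy per directed edge, rather than per vertex, removes both the global cancellation and the factor $n$.

> **Proposition 3.** Consider a polymatrix game with $k$ actions, degree $d$, and matrix entries in $[0,1]$. Finding a $\gamma$-Nash equilibrium reduces to CPE with $\varepsilon=\gamma/(4d)$ and $\nu=\gamma/(2kd)$, for any $\Phi$ containing the constant deviations. The new game has one player per vertex and one per directed edge, each with $k$ actions and $k$ costs.

**Proof.** Vertex player $i$ has zero costs and utility $\frac1d\sum_{j\in N(i)}A^{ij}(a_i,a_{ij})$. Edge player $ij$ has utility $1-A^{ij}(a_i,a_{ij})$ and costs $\mathbf 1[a_j=b]-\mathbf 1[a_{ij}=b]$ for $b\in[k]$.

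Write $x_i$ and $x_{ij}$ for the marginals of $z$. The constant deviation to $x_j$ is always safe for $ij$, so the promise holds. If $z$ is an equilibrium, then for every vertex $i$ and action $b$,

$$
\begin{aligned}
\sum_{j\in N(i)}(A^{ij}x_j)_b
&\le\sum_{j\in N(i)}(A^{ij}x_{ij})_b+dk\nu
&&(x_j\le x_{ij}+\nu\text{ entrywise})\\
&\le\sum_{j\in N(i)}\mathbb E_z\,A^{ij}(a_i,a_{ij})+d\varepsilon+dk\nu
&&(i\text{ may deviate to }b)\\
&\le\sum_{j\in N(i)}x_i^\top A^{ij}x_j+2d\varepsilon+dk\nu
&&(ij\text{ may deviate to }x_j).
\end{aligned}
$$

Since $2d\varepsilon+dk\nu=\gamma$, the profile $(x_i)$ is a $\gamma$-Nash equilibrium. ∎

As $d<n$, these tolerances are at least as large as those in (1). Both side results follow.

- **Zero-sum teams.** Multiply the vertex utilities by $d$, and subtract $1$ from the edge utilities. The result is a zero-sum polymatrix game between two teams with no internal edges. So, by (N2), hardness holds for such games.
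- **Quasi-polynomial lower bound.** Assume the Exponential Time Hypothesis for PPAD. Then, for some constant $\gamma>0$, finding a $\gamma$-Nash equilibrium of a normalized $k\times k$ game requires time $k^{\log^{1-o(1)}k}$ [12]. By Proposition 3 with $d=1$, the same bound holds for CPE with four players, constant $\varepsilon$, and $\nu=\Theta(1/k)$.

## References

1. M. Bernasconi, M. Castiglioni, A. Celli, G. Farina. *The complexity of correlated equilibria in generalized games.* arXiv:2506.01899, 2025.
2. M. Bernasconi, M. Castiglioni, A. Marchesi, F. Trovò, N. Gatti. *Constrained Phi-equilibria.* ICML 2023; arXiv:2301.13600.
3. I. Anagnostides, C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, B. H. Zhang. *Fixed sets and the hardness of computing correlated equilibria*, arXiv:2610.28141; and *Normal-form correlation in Markov games*, arXiv:2610.03621, 2026.
4. M. Bernasconi, M. Castiglioni, A. Celli, G. Farina. *Improved hardness results for min-max optimization with coupled constraints.* arXiv:2411.03248.
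5. X. Chen, X. Deng, S.-H. Teng. *Settling the complexity of computing two-player Nash equilibria.* J. ACM 56, 2009.
6. A. Rubinstein. *Inapproximability of Nash equilibrium.* SIAM J. Comput. 47, 2018.
7. A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. *Pure-Circuit: Tight inapproximability for PPAD.* J. ACM 71, 2024; arXiv:2209.15149.
8. K. Etessami, M. Yannakakis. *On the complexity of Nash equilibria and other fixed points.* SIAM J. Comput. 39, 2010.
9. S. Kintali, L. Poplawski, R. Rajaraman, R. Sundaram, S.-H. Teng. *Reducibility among fractional stability problems.* SIAM J. Comput. 42, 2013.
10. K. Arrow, G. Debreu. *Existence of an equilibrium for a competitive economy.* Econometrica 22, 1954.
11. F. Facchinei, C. Kanzow. *Penalty methods for the solution of generalized Nash equilibrium problems.* SIAM J. Optim. 20, 2010.
12. A. Rubinstein. *Settling the complexity of computing approximate two-player Nash equilibria.* FOCS 2016; arXiv:1606.04550.
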